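# Special endomorphisms of QM abelian surfaces: arbitrary orders and Eisenstein series of weight one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips computed the arithmetic degree of the moduli space of QM abelian surfaces with complex multiplication and a special endomorphism. He assumed that both orders are maximal and that the primes ramified in the quaternion algebra are inert in the CM field. We remove all three hypotheses and allow abelian varieties of any dimension. We also prove, in this generality, the Eisenstein series identity that he left open.

## 1. Introduction

Let $K\subset\mathbb C$ be an imaginary quadratic field with discriminant $d$, character $\chi$ and norm $\mathrm{Nm}$. Let $e_p,f_p$ be the ramification index and residue degree at $p$. Write $\rho(x)$ for the number of integral ideals of norm $x$, and $\omega(k)$ for the number of primes dividing $k$. The order $\mathcal O_c$ of conductor $c$ has class number $h_c$ and $w_c$ units. Put
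$$u(c)=[\widehat{\mathcal O}_K^\times:\widehat{\mathcal O}_c^\times]=c\prod_{\ell\mid c}(1-\chi(\ell)/\ell),\qquad\text{so that}\qquad h_c/w_c=u(c)h_1/w_1 .$$

### 1.1 Known results

Kudla, Rapoport and Yang [KRY1] studied elliptic curves with CM by $\mathcal O_K$ and a $K$-antilinear endomorphism of degree $m$. For $-d$ prime they computed the arithmetic degree of this locus. They identified it with a Fourier coefficient of the derivative of a weight one Eisenstein series.

Phillips [P] studied the analogous stack $\mathscr Y_m$ of abelian surfaces with commuting actions of $\mathcal O_K$ and of a maximal order in an indefinite quaternion algebra $B$ of discriminant $D$. Put
$$\mathrm{Diff}(m)=\{\ell<\infty:(d,-m)_\ell\,\mathrm{inv}_\ell B=-1\},$$
$$Z_p(x)=2^{\omega(d)}\log p\cdot\rho(xp^{1-f_p})\,\big(\mathrm{ord}_p(xd)+f_p-1\big).$$
Assume that every prime dividing $D$ is inert in $K$. His theorem says that $\deg\mathscr Y_m=2^{\omega(D)}Z_p(m/D)$ if $\mathrm{Diff}(m)=\{p\}$, and that the degree is zero otherwise. The relation with Eisenstein series is left open in [P, §1.3].

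Kudla and Yang [KY1] extended [KRY1] to twisted cycles for odd $d$; see also [AGHM, §4]. They applied this to Shimura curves when $(d,D)=1$. Howard [H] and Sankaran [S] proved versions over CM fields. These results concern maximal CM orders, or lattices stable under them.

Nonmaximal CM orders occur in the formulas of Lauter and Viray for singular moduli [LV]. They also occur in the zero-cycles of [KRY2], which are compared with a genus two Eisenstein series. The quaternion orders in these works are maximal.

### 1.2 The cycles

Let $B$ be a central simple $\mathbb Q$-algebra of degree $n$, split by $\mathbb R$ and by $K$. Let $R\subset B$ and $\mathcal O\subset K$ be **arbitrary orders**. A *CM triple* over an $\mathcal O_K$-scheme is an abelian scheme $A$ of relative dimension $n$ with commuting actions of $R$ and $\mathcal O$, where $\mathcal O$ acts on $\mathrm{Lie}\,A$ through the structure map. The case $n=1$ gives elliptic curves, and $n=2$ gives QM surfaces.

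Fix $B\otimes K=M_n(K)$. The centralizer of $B$ in $\mathrm{End}_{\mathbb Q}(K^n)$ is an indefinite quaternion algebra $K\oplus V$. Here $V=KJ$, with $J$ antilinear and $J^2=\beta\in\mathbb Q_{>0}$, and $\mathrm{inv}_\ell B=(d,\beta)_\ell$. Put $Q(x)=-x^2$ on $V$. Then $\mathrm{Diff}(m)$ is the set of primes $\ell$ at which $V_\ell$ does not represent $m$.

The complex CM triples are the $A_\Lambda=\mathbb C^n/\Lambda$, where $\Lambda\subset K^n$ is an $R\otimes\mathcal O$-stable lattice, taken modulo $K^\times$. There are finitely many, by the Jordan–Zassenhaus theorem. The *genus* of $\Lambda$ is its $\widehat K^\times$-orbit. We attach to $\Lambda$:

* its conductor $c$, defined by $\{a\in K:a\Lambda\subset\Lambda\}=\mathcal O_c$;
* the lattice $\mathcal L=\{x\in V:x\Lambda\subset\Lambda\}$;
* the positive generator $N=N_\Lambda$ of the ideal of $\mathbb Z$ generated by $Q(\mathcal L)$.

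The genus contains $h_c$ triples, each with $w_c$ automorphisms.

Each $A_\Lambda$ has a tautological quasi-isogeny to $E^n$, where $E=\mathbb C/\mathcal O_K$. Choose a number field $F\supset K$ over which these objects are defined and have good reduction. Let $W_{\mathfrak P}$ be the completed strict henselization of $\mathcal O_F$ at a prime $\mathfrak P$.

For $m\in\mathbb Q^\times$ and $\mu\in K$, an $R$-linear endomorphism has *type $(m,\mu)$* if it equals $\mu+f$, with $f$ an antilinear quasi-endomorphism and $f^2=-m$. Special endomorphisms are the case $\mu=0$. For $m>0$, the locus of endomorphisms of type $(m,\mu)$ on the genus of $\Lambda$ has arithmetic degree
$$\deg\mathscr Y_\Lambda(m,\mu)=\frac2{w_c}\sum_A\sum_{\mathfrak P}\frac{\log|\mathcal O_F/\mathfrak P|}{[F:K]}\sum_{k\ge1}\#\{g\in\mathrm{End}_R(A_{W_{\mathfrak P}/\mathfrak P^k})\text{ of type }(m,\mu)\}.\tag{1}$$
Here $A$ runs over the genus, and the result is independent of $F$.

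For $\mathcal O=\mathcal O_K$ and $\mu=0$, the sum of (1) over all genera is $\deg\mathscr Y_m$ exactly as Phillips defines it (Proposition 4.3). For nonmaximal $\mathcal O$ the naive moduli space can have vertical components, and (1) is the degree on the normalization of its horizontal part.

### 1.3 New results

Let $\phi_{\mu,\ell}$ be the characteristic function of $\{x\in V_\ell:(\mu+x)\Lambda_\ell\subset\Lambda_\ell\}$. This set is empty or a coset of $\mathcal L_\ell$. If $Q(x)=m$, put
$$O_\ell(m,\phi)=\int_{K_\ell^\times/\mathbb Q_\ell^\times}\phi(\bar zz^{-1}x)\,dz,\qquad\mathrm{vol}(\mathcal O_{K,\ell}^\times/\mathbb Z_\ell^\times)=1.$$
If no such $x$ exists, put $O_\ell(m,\phi)=0$. The integral is a finite sum, and Proposition 4.2 evaluates it for $\mu=0$.

At a prime $p$ write $\mathfrak o_t=\mathbb Z_p+p^t\mathcal O_{K,p}$. Suppose $p$ is nonsplit, and put $\epsilon_t=e_pp^{t-1}(p-\chi(p))$ for $t\ge1$. Let $S_{r,t}(k)$ be the sum of the $k$ smallest terms of the list
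$$\epsilon_1^{-1},\dots,\epsilon_r^{-1},\quad\epsilon_1^{-1},\dots,\epsilon_t^{-1},\quad\tfrac12,\tfrac12,\tfrac12,\dots$$
It is $0$ for $k\le0$ and $\infty$ for $k=\infty$.

A lattice over a quadratic order is a direct sum of lattices of rank one [B]. So we can write $\Lambda_p=\bigoplus_i\mathfrak o_{t_i}b_i$ and $Jb_j=\sum_iM_{ij}b_i$. For $m$ not represented by $V_p$, define
$$l_{ij}=t_j-t_i+\sup_{y\in K_p,\ y\mathfrak o_{t_j}\subset\mathfrak o_{t_i}}\mathrm{ord}_p\Big(\mathrm{Nm}(\mu\delta_{ij}-y)+\frac m\beta\mathrm{Nm}(M_{ij})\Big),$$
$$\nu_p(m,\mu)=\min_{i,j}S_{t_i,t_j}(l_{ij}+1).\tag{2}$$
This is unchanged if $J$ is multiplied by an element of $K_p^\times$.

**Theorem A.** *Let $m>0$. The locus $\mathscr Y_\Lambda(m,\mu)$ is empty unless $\mathrm{Diff}(m)=\{p\}$ for some $p$. In that case it is supported in characteristic $p$, each of its points over $\mathfrak P$ has length $e(\mathfrak P/p)\,\nu_p(m,\mu)$, and*
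$$\deg\mathscr Y_\Lambda(m,\mu)=2e_p\,u(c)\,\nu_p(m,\mu)\,\log p\prod_{\ell\ne p}O_\ell(m,\phi_{\mu,\ell}).$$

**Corollary.** *Let $\mathcal O=\mathcal O_K$ and $\mathrm{Diff}(m)=\{p\}$. For every order $R$,*
$$\deg\mathscr Y_m=\sum_{\text{genera }\Lambda}Z_p(m/N_\Lambda).$$
*Suppose $n=2$ and $R$ is an Eichler order of level $N_0$. Let $D_0$ be the product of the primes dividing $D$ that are inert in $K$. Then*
$$\deg\mathscr Y_m=2^{\omega(D_0)}\sum_{\mathfrak b\mid N_0\mathcal O_K}Z_p\Big(\frac m{D_0\,\mathrm{Nm}(\mathcal O_K\cap\mathfrak b\bar{\mathfrak b}^{-1})}\Big).$$

Phillips's theorem is the case $N_0=1$, $D_0=D$.

To complete the generating series, let $\tau$ lie in the upper half plane, and put $v=\mathrm{Im}\,\tau$ and $q=e^{2\pi i\tau}$. Let $\beta_1(x)=\int_1^\infty e^{-xy}\,dy/y$. For $m<0$ put, as in [KRY1],
$$\deg\mathscr Y_\Lambda(m,\mu)=\frac2{w_c}\sum_A\#\{g\in\mathrm{End}_R\,H_1(A,\mathbb Z)\text{ of type }(m,\mu)\}\cdot\beta_1(4\pi|m|v).$$

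For the constant term, consider the Hodge sequence $0\to\mathrm{Fil}\,A\to H_1^{\rm dR}(A)\to\mathrm{Lie}\,A\to0$ over $\mathcal O_F$. The module
$$\mathcal T_A=\mathrm{Hom}_{R\otimes\mathcal O_F}(\mathrm{Fil}\,A,\mathrm{Lie}\,A)$$
is a line bundle. At a complex place, an element $\xi\in\mathcal T_A$ maps one Hodge summand of $H_1(A,\mathbb C)$ to the other, and we define its norm by $(\xi+\bar\xi)^2=\|\xi\|^2$. Let $h(\mathcal T_A)=\widehat{\deg}\,\mathcal T_A/[F:\mathbb Q]$. With $\gamma$ denoting Euler's constant, put
$$\deg\mathscr Y_\Lambda(0,0)=\frac2{w_c}\sum_A\big(2h(\mathcal T_A)-\log(4\pi e^\gamma v)\big).$$

**Theorem B.** *The weight one Eisenstein series $\mathcal E(\tau,s)$ attached to $(\Lambda,\mu)$ in §5 vanishes at $s=0$. For every $m\ne0$, the $m$-th Fourier term of $-\frac{2h_c}{w_c}\mathcal E'(N\tau,0)$ is $\deg\mathscr Y_\Lambda(m,\mu)\,q^m$. For $\mu=0$ the constant terms also agree:*
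$$\sum_{m}\deg\mathscr Y_\Lambda(m,0)\,q^m=-\frac{2h_c}{w_c}\,\mathcal E'(N\tau,0).$$
*The local sections defining $\mathcal E$ are the standard sections attached to $(V,Q/N)$ and $\phi_\mu$, except possibly at nonsplit primes $p\mid c$ with $R_p\not\cong M_n(\mathbb Z_p)$.*

Here $\mathcal E'$ is the derivative in $s$. There are no exceptional primes if $c=1$, nor if $n\le2$ and $R$ is maximal (see §4). In Phillips's setting, $\deg\mathscr Y_m$ is the $m$-th coefficient of $-2^{\omega(D)+1}(h_1/w_1)\,\mathcal E'(D\tau,0)$. This answers his question. The prime $2$ is allowed throughout.

**Sources of the method.** The point count follows Howard [H], and the rescaling of $\tau$ appears in [KY1]. Proposition 2.1 repackages results of Gross, Keating and Gross–Keating [G, Ke, GK]; we prove it in the form we need. The idea of absorbing bad multiplicities into a Schwartz function on the nearby space comes from [KRY2, YZZ].

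## 2. Lifting homomorphisms

Let $W$ be the ring of integers of a finite extension of $\breve{\mathbb Q}_p$, with $\mathrm{val}(p)=1$. Let $G,G'$ be $p$-divisible groups over $W$, and let $g$ be a quasi-homomorphism of their special fibres $\bar G,\bar G'$. The locus where $g$ lifts to a homomorphism is cut out by an ideal of $W$ [RZ, Proposition 2.9]. Let $\nu(g)\in[0,\infty]$ be the valuation of this ideal.

The function $\nu$ satisfies $\nu(g+g')\ge\min(\nu(g),\nu(g'))$. It is unchanged by enlarging $W$, by duality, and by adding an element of $\mathrm{Hom}(G,G')$. For products of groups it is the minimum over the matrix entries.

Suppose $g$ lifts modulo a nonzero proper ideal $I$. Grothendieck–Messing theory [M], with the trivial divided powers on $I/I^2$, gives an obstruction
$$\mathrm{ob}_I(g)\in\mathrm{Hom}(\mathrm{Fil}\,G,\mathrm{Lie}\,G')\otimes I/I^2 .$$
For $I^2\subset I'\subset I$, it vanishes modulo $I'$ exactly when $g$ lifts modulo $I'$. For homomorphisms $\alpha,\alpha'$ defined over $W$,
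$$\mathrm{ob}_I(\alpha g\alpha')=\mathrm{Lie}(\alpha)\circ\mathrm{ob}_I(g)\circ\mathrm{Fil}(\alpha').\tag{3}$$
Take $\mathrm{val}(I)=\nu(g)\in(0,\infty)$. For groups of dimension $1$ and height $2$, this gives
$$\min\big(\nu(\alpha g),\,2\nu(g)\big)=\min\big(\nu(g)+\mathrm{val}(\mathrm{Lie}\,\alpha),\,2\nu(g)\big).\tag{4}$$

Now let $p$ be nonsplit and $G_0=E[p^\infty]$. Its Tate module is $\mathfrak o_0$, and $\mathbb D=\mathrm{End}^0(\bar G_0)$ is the quaternion division algebra over $\mathbb Q_p$. Let $G_t$ be the group quasi-isogenous to $G_0$ with Tate module $\mathfrak o_t$. Then
$$\mathrm{Hom}(G_r,G_t)=\{y\in K_p:y\mathfrak o_r\subset\mathfrak o_t\}.$$
An element $g\in\mathbb D$, viewed as a map $\bar G_r\to\bar G_t$, has height $\mathrm{ht}(g)=\mathrm{ord}_p\mathrm{Nrd}(g)+r-t$. It is a homomorphism exactly when $\mathrm{ht}(g)\ge0$.

We use two results of Gross [G, Propositions 3.3 and 5.3].

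* **(G1)** $G_0$ is defined over $W_0=\mathcal O_{\breve K_p}$, and $\mathrm{End}(G_0\bmod\pi^k)=\mathfrak o_0+\pi^{k-1}\mathcal O_{\mathbb D}$ for a uniformizer $\pi$ of $K_p$.
* **(G2)** There is a tower $W_0\subset W_1\subset\cdots$ such that $G_t$ and its quasi-isogeny to $G_0$ are defined over $W_t$. For $t\ge1$ the ring $W_t$ has absolute ramification index $\epsilon_t\ge3$. The coefficient of $X^p$ in the series $[p](X)$ of $G_t$ is a uniformizer $\varpi$ of $W_t$.

**Proposition 2.1.** *For a quasi-homomorphism $g:\bar G_r\to\bar G_t$, let $l=\sup\{\mathrm{ht}(g-y):y\in\mathrm{Hom}(G_r,G_t)\}$. Then $\nu(g)=S_{r,t}(l+1)$.*

*Proof.* The cases $l<0$ and $l=\infty$ are clear. Otherwise we may subtract some $y$ and assume $\mathrm{ht}(g)=l$. We induct on $r+t$. The case $r=t=0$ is (G1); note that $l$ is then odd if $p$ is inert.

Each $G_t$ is the $p$-divisible group of an elliptic curve, hence self-dual. So we may assume $r\le t$ and $t\ge1$. Then $\nu(g)$ is a positive integer multiple of $1/\epsilon_t$.

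Over $W_t/\varpi^3$, which has characteristic $p$, the series $[p]$ of $G_t$ is $U(X^p)$ with $U(Y)=\sum u_iY^i$. Here $u_1=\varpi$, the $u_i$ with $i<p$ are nonunits, and $u_p$ is a unit. An endomorphism $g(X)=\sum a_iX^i$ over a quotient of this ring satisfies
$$g(U(Y))=U\Big(\sum a_i^pY^i\Big).\tag{5}$$

*The case $l=0$.* We must show that $g$ does not lift modulo $\varpi^2$. If $r<t$, the Hasse invariant of $G_r$ vanishes modulo $\varpi^2$ and that of $G_t$ does not, so the two groups are not isomorphic there. If $r=t$ and $g$ lifts, the linear term of (5) gives $a_1\equiv a_1^p\pmod\varpi$. Then $g$ is congruent to an element of $\mathbb Z_p$ modulo the maximal ideal of $\mathcal O_{\mathbb D}$. This contradicts $l=0$.

*The case $l\ge1$.* Let $\alpha:G_{t-1}\to G_t$ be the isogeny of degree $p$ given by $p\mathfrak o_{t-1}\subset\mathfrak o_t$. We claim that $\mathrm{val}(\mathrm{Lie}\,\alpha)=1/\epsilon_t$.

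By the Newton polygon of $[p]$, the nonzero $p$-torsion points of $G_t$ have valuation $(1-1/\epsilon_t)/(p-1)$ or $1/(\epsilon_t(p^2-p))$. The derivative of the complementary isogeny $G_t\to G_{t-1}$ is, up to a unit, the product of the $p-1$ nonzero points of its kernel. Its valuation is therefore $1-1/\epsilon_t$ or $1/(p\epsilon_t)$. The second value is impossible over $W_t$. This proves the claim.

Write $g=\alpha g'$ with $\mathrm{ht}(g')=l-1$. Since $\alpha\,\mathrm{Hom}(G_r,G_{t-1})\subset\mathrm{Hom}(G_r,G_t)$, the supremum attached to $g'$ is $l-1$. By induction $\nu(g')=S_{r,t-1}(l)$. This exceeds $1/\epsilon_t$ unless $r=t$ and $l=1$. Outside that case, (4) gives
$$\nu(g)=S_{r,t-1}(l)+1/\epsilon_t=S_{r,t}(l+1).$$

If $r=t$ and $l=1$, then (4) gives $\nu(g)\ge2/\epsilon_t$. Suppose $g$ lifts modulo $\varpi^3$. The $a_i$ with $i<p$ are nonunits and $a_p$ is a unit. The coefficient of $Y^p$ in (5) gives $a_1u_p\equiv\varpi a_p^p\pmod{\varpi^2}$, so $a_1$ is a uniformizer. The coefficient of $Y$ gives $a_1\varpi\equiv\varpi a_1^p\equiv0\pmod{\varpi^3}$, a contradiction. Hence $\nu(g)=2/\epsilon_t=S_{t,t}(2)$. ∎

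## 3. Proof of Theorem A

Fix $\mathfrak P\mid p$. The tautological quasi-isogenies identify $\mathrm{End}^0(\bar A)$ with $M_n(\mathrm{End}^0\bar E)$ for every $A$. If $p$ splits, this is $M_n(K)$, which has no nonzero antilinear elements. So assume $p$ is nonsplit. Then $\mathrm{End}^0\bar E=K\oplus K\mathbf j$ is the quaternion algebra ramified at $p$ and $\infty$, with $\mathbf j$ antilinear.

**The nearby space.** In any basis write $J=M\sigma$, where $\sigma$ conjugates coordinates. An element $M'\mathbf j$ with $M'\in M_n(K)$ commutes with $B$ exactly when $M'\sigma$ does. So the antilinear quasi-endomorphisms commuting with $B$ form the space
$$V^{(p)}=\{Mf_0:f_0\in K\mathbf j\},\qquad Q(Mf_0):=-(Mf_0)^2=\beta\,\mathrm{Nrd}(f_0).$$
A change of basis $P$ replaces $M$ by $P^{-1}M\bar P$ in both $M\sigma$ and $M\mathbf j$. Thus the same description of $V^{(p)}_p$ holds in any $K_p$-basis.

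The space $V^{(p)}$ is positive definite. For $\ell\ne p$, its action on the Tate module identifies $V^{(p)}_\ell$ with $V_\ell$. Since $\mathbf j^2$ is not a norm from $K_p$, the space $V_p^{(p)}$ represents exactly the nonzero numbers that $V_p$ does not. By Hasse's theorem, $V^{(p)}$ represents $m>0$ if and only if $\mathrm{Diff}(m)=\{p\}$.

**Lengths.** The decomposition of $\Lambda_p$ gives $A_\Lambda[p^\infty]=\prod_iG_{t_i}$, after enlarging $W_{\mathfrak P}$. Let $f=Mf_0\in V_p^{(p)}$ satisfy $Q(f)=m$. The entries of $\mu+f$ are the maps $\mu\delta_{ij}+M_{ij}f_0:\bar G_{t_j}\to\bar G_{t_i}$. For $y\in K_p$,
$$\mathrm{Nrd}(\mu\delta_{ij}+M_{ij}f_0-y)=\mathrm{Nm}(\mu\delta_{ij}-y)+\mathrm{Nm}(M_{ij})\,m/\beta .$$
Proposition 2.1 therefore gives $\nu(\mu+f)=\nu_p(m,\mu)$.

Replacing $\Lambda$ by $z\Lambda$ amounts to replacing $f$ by $z_p^{-1}fz_p$, which has the same value of $Q$. So the same formula holds throughout the genus. By the Serre–Tate theorem, this proves the statement about lengths.

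**Counting.** Let $\varphi_\ell=\phi_{\mu,\ell}$ for $\ell\neq p$, let $\varphi_p$ be the constant $\nu_p(m,\mu)$, and put $\varphi=\prod\varphi_\ell$. A quasi-endomorphism is an endomorphism exactly when it is one on every $\ell$-divisible group. So the total length at $\mathfrak P$, weighted by $2/w_c$, is $e(\mathfrak P/p)$ times the left side of
$$\frac2{w_c}\sum_{z\in K^\times\backslash\widehat K^\times/\widehat{\mathcal O}_c^\times}\ \sum_{f\in V^{(p)},\ Q(f)=m}\varphi(z^{-1}fz)=u(c)\prod_\ell O_\ell(m,\varphi_\ell).\tag{6}$$

To prove (6), fix one $f$. By Hilbert 90, $K^\times/\mathbb Q^\times$ acts simply transitively by conjugation on the vectors with $Q=m$. It acts on $\widehat K^\times/\mathbb Q^\times\widehat{\mathcal O}_c^\times$ with stabilizers of order $w_c/2$. So the left side is the sum of $\varphi(z^{-1}fz)$ over this quotient. Since $\widehat{\mathbb Q}^\times=\mathbb Q^\times\widehat{\mathbb Z}^\times$, the sum factors into local sums, whose product is the right side.

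Finally $O_p(m,\varphi_p)=e_p\nu_p(m,\mu)$, and $\sum_{\mathfrak P\mid p}e(\mathfrak P/p)\log|\mathcal O_F/\mathfrak P|=2[F:K]\log p$. Theorem A follows. ∎

**Example.** Take $n=1$, $d=-3$, $c=2$, so the curve has $j$-invariant $54000$. Endomorphisms with square $-1$ have type $(1-k^2/12,\ k/\sqrt{-12})$ with $|k|\le3$. For $|k|=0,1,2,3$, Theorem A gives the degrees $2\log3$, $2\log11$, $4\log2$, $2\log3$. Their sum over all $k$ is $2\log52272=2\log(54000-1728)$, as expected.

## 4. Explicit formulas

Let $U$ be a free $K_\ell$-module of rank one whose quadratic form $Q$ is a nonzero multiple of the norm. Give $\mathcal O_{K,\ell}\,x$ the volume $|Q(x)|_\ell$ for each generator $x$ of $U$. For a Schwartz function $\phi$ on $U$ and $k\ge0$, put
$$a_k(m,\phi)=\ell^k\int_{Q(x)\in m+\ell^k\mathbb Z_\ell}\phi(x)\,dx .$$
The next lemma is the local Siegel–Weil formula.

**Lemma 4.1.** *For $m\neq0$ and all large $k$, we have $L_\ell(1,\chi)\,a_k(m,\phi)=O_\ell(m,\phi)$.*

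*Proof.* If $m$ is not represented, both sides vanish. Otherwise choose $x$ with $Q(x)=m$ and use the coordinate $z\mapsto zx$. The norm is a submersion on $K_\ell^\times$. So for large $k$, $a_k$ is the integral of $\phi(zx)$ over the norm one group, for a Haar measure independent of $U$, $m$ and $\phi$. By Hilbert 90 the same is true of $O_\ell$. To compare the measures, take $Q=\mathrm{Nm}$, $m=1$ and $\phi=1_{\mathfrak o_0}$. Then $a_k=e_\ell(1-\chi(\ell)/\ell)$ and $O_\ell=e_\ell$. ∎

**Proposition 4.2.** *Let $\ell\notin\mathrm{Diff}(m)$. Write $\mathcal L_\ell=\mathfrak o_tx_0$, $m'=m/Q(x_0)$ and $k=\mathrm{ord}_\ell m'$. Then*
$$O_\ell(m,\phi_{0,\ell})=\begin{cases}0&k<0,\\ \delta/u(\ell^t)&0\le k<2t,\\ e_\ell\,\rho(\ell^{k-2t})&k\ge2t.\end{cases}$$
*Here $\delta=\ell^{-i}\#\{z\in\mathfrak o_t/\ell^i\mathfrak o_t:\mathrm{Nm}\,z\equiv m'\bmod\ell^i\}$ with $i=\mathrm{ord}_\ell(4m')+1$. For odd $\ell$ and $0\le k<2t$, we have $\delta=2\ell^{k/2}$ if $m'$ is a square in $\mathbb Q_\ell$, and $\delta=0$ otherwise.*

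*Proof.* The first case is clear. An element of $K_\ell$ with norm divisible by $\ell^{2t}$ lies in $\mathfrak o_t$ exactly when it lies in $\ell^t\mathfrak o_0$. So in the third case the integral is $e_\ell$ for nonsplit $\ell$, and $k-2t+1$ for split $\ell$.

The second case is Lemma 4.1. The density is stable from level $i$ on, because it is invariant under multiplying $m'$ by squares of units, and every element of $1+4\ell\mathbb Z_\ell$ is such a square. For odd $\ell$ the norm form of $\mathfrak o_t$ is $x^2-\ell^{2t}dy^2$, so $\delta$ counts the square roots of $m'$ modulo $\ell^{k+1}$. ∎

For $\mathcal O=\mathcal O_K$, let $\mathscr Y_m$ classify CM triples with an endomorphism of type $(m,0)$. As in [P], define $\deg\mathscr Y_m=\sum_{\mathfrak p}\log|\mathcal O_K/\mathfrak p|\sum_y\mathrm{length}(y)$. Here $y$ runs over isomorphism classes of $\overline{\mathbb F}_{\mathfrak p}$-points, and the length is that of the deformation ring. For $n=2$ and $R$ maximal this is Phillips's moduli problem, since the QM degree of a special endomorphism $f$ is $-f^2$ [P, §2].

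**Proposition 4.3.** *For $\mathcal O=\mathcal O_K$ and any $R$, we have $\deg\mathscr Y_m=\sum_{\text{genera}}\deg\mathscr Y_\Lambda(m,0)$.*

*Proof.* We argue as in [H, §2]. Let $A$ be a CM triple over $\overline{\mathbb F}_{\mathfrak p}$. Its Dieudonné module is free of rank $n$ over $\mathcal O_K\otimes\breve{\mathbb Z}_p$, because it is torsion-free and $\mathcal O_K$ acts with rational traces.

Given a lift of $A$ to an Artinian ring and a square-zero thickening $C$ of that ring, the value $\mathcal H$ of its crystal at $C$ is therefore free over $\mathcal O_K\otimes C$. The Lie algebra condition forces the Hodge filtration to be $\ker(\mathcal O_K\otimes C\to C)\cdot\mathcal H$, which is a direct summand of rank $n$. By Grothendieck–Messing theory, $A$ lifts uniquely with its $\mathcal O_K$-action, and all $\mathcal O_K$-linear homomorphisms between such objects lift.

In particular the action of $R$ lifts. If $\lambda$ is a polarization, then the polarization $|d|\lambda+(\sqrt d)^\vee\lambda\sqrt d$ is $\mathcal O_K$-linear for the conjugate dual action on $A^\vee$. So it lifts too, and the formal lift is algebraizable.

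Hence reduction at $\mathfrak P\mid\mathfrak p$ is a bijection on isomorphism classes of triples and preserves automorphism groups. Each deformation ring is $\mathcal O_{\breve K_{\mathfrak p}}$, so a point $(A,f)$ has length $e_p\nu(f)$. Its automorphism group is $\{\pm1\}$, so its isomorphism class accounts for $w_1/2$ endomorphisms of $A$. This gives (1). ∎

**Proof of the Corollary.** All $t_i$ are $0$. Rescale $J$ so that it generates $\mathcal L_p$. Then $M$ is integral with a unit entry, and $\mathrm{ord}_p\beta=\mathrm{ord}_pN$. Put $m'=m/\beta$. Then $2\nu_p(m,0)=\max(0,l+1)$, where $l=\max_{y\in\mathfrak o_0}\mathrm{ord}_p(\mathrm{Nm}\,y+m')$.

If $m'\notin\mathbb Z_p$, then $\nu_p=0$. Otherwise, since $-m'$ is not a norm, $l-\mathrm{ord}_pm'$ is the maximum of $\mathrm{ord}_p(1-z)$ over nonnorms $z$. This is $0$ for inert $p$ and $\mathrm{ord}_pd-1$ for ramified $p$. Thus
$$2\nu_p(m,0)=\mathrm{ord}_p(md/N)+f_p-1.$$
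The Euler factor at $p$ of $\rho(mN^{-1}p^{1-f_p})$ is $1$ if $m'\in\mathbb Z_p$ and $0$ otherwise. Theorem A and Propositions 4.2 and 4.3 now give the first formula.

For the second formula, a genus is a choice of a $K_\ell^\times$-orbit of lattices at each $\ell$.

If $\ell\mid D$, identify $K_\ell^2$ with $B_\ell$. The $R_\ell$-lattices are the powers of the maximal ideal, and they are stable under the maximal order of the centralizer. So they are automatically $\mathcal O_K$-stable, they form $f_\ell$ orbits, and $\mathcal L_\ell=\{x:Q(x)\in\mathbb Z_\ell\}$. Hence $\mathrm{ord}_\ell N=f_\ell-1$.

If $\ell\nmid D$, the orbits are represented by the lattices $\mathfrak o_0\oplus\mathfrak b$, for ideals $\mathfrak b\supset N_0\mathfrak o_0$ of $\mathfrak o_0$. Then $\mathcal L_\ell=(\mathfrak o_0\cap\mathfrak b\bar{\mathfrak b}^{-1})\sigma$. Taking the product over $\ell$ gives the formula. ∎

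The argument at $\ell\mid D$ also shows that $(c,D)=1$ whenever $n=2$ and $R$ is maximal. So Theorem B has no exceptional primes in that case.

## 5. The Eisenstein series

Put $Q_1=Q/N$. From now on, the numbers $a_k$ and the volumes defining them are formed using $Q_1$. The integrals $O_\ell(m,\cdot)$ still refer to $Q$.

Normalize $J$ so that its matrix $M$ in the standard basis of $K^n$ is integral. For $A=A_\Lambda$, the quasi-isogeny to $E^n$ gives
$$\mathcal T_A=\mathfrak a\cdot(M\otimes\mathcal T_E)\tag{7}$$
for a fractional ideal $\mathfrak a$ of $F$. Let $\lambda_{\mathfrak P}$ be the valuation of $\mathfrak a$ at $\mathfrak P\mid p$, normalized by $\mathrm{val}(p)=1$.

### 5.1 Local comparison

Let $p$ be nonsplit. Write $\phi=\phi_{\mu,p}$, $V'=V_p^{(p)}$ and $\kappa=L_p(1,\chi)/e_p$. For $0\ne f=Mf_0\in V'$ and $a\in K_p$, we have
$$Q_1(f)-Q_1(aJ)=(\beta/N)\,\mathrm{Nrd}(f_0-a).\tag{8}$$
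Let $l(f)$ be the largest valuation of (8) as $a$ varies. Define
$$\nu^{\rm an}(f)=\kappa\sum_{k\ge0}a_k(Q_1(f),\phi),\qquad\phi'_p(f)=\nu^{\rm an}(f)-\nu_p(Q(f),\mu).$$
The terms with $k>l(f)$ vanish. Both functions depend only on $Q(f)$.

For either anisotropic space $U=V_p$ or $V'$, and any Schwartz function $\varphi$ on $U$, our choice of measure gives, for large $k$,
$$a_k(0,\varphi)=\begin{cases}\varphi(0)&\text{if }k\in\mathrm{ord}_pQ_1(U),\\ \varphi(0)/p&\text{otherwise.}\end{cases}\tag{9}$$

**Lemma 5.1.** *For $f\ne0$ sufficiently close to $0$, and $\nu$ computed on $A_\Lambda$,*
$$\nu^{\rm an}(f)=\kappa\sum_{k=0}^{l(f)}a_k(0,\phi),\qquad\nu(f)=\frac{l(f)+1-\theta_p}2,$$
*where $\theta_p=\mathrm{ord}_p(\beta/N)+2\lambda_{\mathfrak P}$. In particular $\lambda_{\mathfrak P}$ is independent of $\mathfrak P\mid p$. The function $\phi_p'$ extends to a Schwartz function on $V'$.*

*Proof.* Let $a_f$ attain the maximum $l(f)$. By the ultrametric inequality in $\mathbb D$, we have $a_f\to0$ as $f\to0$. For the same reason, when $k\le l(f)$ the set $\{x:Q_1(x)\equiv Q_1(f)\bmod p^k\}$ is the translate of $\{x:Q_1(x)\equiv0\bmod p^k\}$ by $a_fJ$. For small $f$ this translation preserves $\phi$. This proves the first formula.

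Choose $k$ such that $p^k$ times the tautological maps give isogenies in both directions between $A[p^\infty]$ and $G_0^n$. For small $f$, Proposition 2.1 shows that $f_0$, viewed on $G_0$, has
$$\nu_0:=\nu(f_0)=\tfrac12\big(l(f)-\mathrm{ord}_p(\beta/N)+1\big).$$
Take $I$ of valuation $\nu_0$. By (3), the obstruction of $p^{2k}f$ on $A$ is $p^{2k}M\otimes\mathrm{ob}_I(f_0)$. The line $\mathcal T_A$ is saturated in $\mathrm{Hom}(\mathrm{Fil}\,A,\mathrm{Lie}\,A)$. So by (7) this obstruction has valuation $2k+\nu_0-\lambda_{\mathfrak P}$, which is less than $2\nu_0$ for small $f$. That number is therefore $\nu(p^{2k}f)$.

Since $l(p^{2k}f)=l(f)+4k$, the second formula follows. Independence of $\mathfrak P$ follows from (2).

Away from $0$, the function $\nu^{\rm an}$ is locally constant. So is $f\mapsto\nu(\mu+f)$, because it is finite, $\nu$ is ultrametric, and $\nu(f)\to\infty$ as $f\to0$. Both functions have bounded support.

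Near $0$, (9) shows that $\nu^{\rm an}(f)-\frac12\phi(0)l(f)$ is constant; here $l(f)$ has fixed parity if $p$ is inert. If $\phi(0)=1$, then $\mu$ is an endomorphism of $A[p^\infty]$ and $\nu(\mu+f)=\nu(f)$. If $\phi(0)=0$, then $\nu(\mu+f)=\nu(\mu)<\infty$ for small $f$. In both cases $\phi_p'$ is constant near $0$. ∎

**Lemma 5.2.** *If $p\nmid c$ or $R_p\cong M_n(\mathbb Z_p)$, then $\phi_p'=0$.*

*Proof.* In both cases $\Lambda_p$ is free over some $\mathfrak o_t$, and we work in a basis $b_i$ of it. If $p\nmid c$, then $t=0$, and we rescale $J$ so that $M$ is integral with a unit entry. If $R_p\cong M_n(\mathbb Z_p)$, the matrix units give a basis in which we may take $M=1$. In both cases $\mathcal L_p=\mathfrak o_tJ$ and $\beta/N$ is a unit.

Write $\mathfrak o_t=\mathbb Z_p[\zeta]$. Applying $\mu+aJ$ to $b_j$ and $\zeta b_j$ shows that $\phi(aJ)=1$ exactly when
$$\mu(\zeta-\bar\zeta)\in\mathfrak o_t\qquad\text{and}\qquad\mu+aM\in M_n(\mathfrak o_t).\tag{10}$$

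Suppose that $\mu+Mf_0\in M_n(\mathcal O_{\mathbb D})$ for some $f_0$. Taking reduced traces gives $\mathrm{Tr}(\mu\mathfrak o_t)\subset\mathbb Z_p$, which is the first condition in (10). If $M=1$, the second holds with $a=-\mu$. If $t=0$, it holds with $a=P(f_0)$, where $P:\mathbb D\to K_p$ is a left $K_p$-linear projection carrying $\mathcal O_{\mathbb D}$ onto $\mathfrak o_0$. Hence if $\phi=0$, then both $\nu^{\rm an}$ and $\nu_p$ vanish.

Otherwise $\phi$ is the characteristic function of a coset $(a^*+\mathfrak o_t)J$. Then $\mu+Mf_0\equiv M(f_0-a^*)$ modulo $M_n(\mathfrak o_t)$. Since $M$ has a unit entry, Proposition 2.1 gives
$$\nu(\mu+f)=S_{t,t}(l+1),\qquad l=\max_{a\in a^*+\mathfrak o_t}\mathrm{ord}_p\mathrm{Nrd}(f_0-a).$$
By (8), $a_k=a_k(Q_1(f),\phi)$ vanishes for $k>l$. For $0\le k\le l$ it equals $p^k\,\mathrm{vol}\{y\in\mathfrak o_t:\mathrm{ord}_p\mathrm{Nm}\,y\ge k\}$. There are three cases.

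* If $k<2t$, this is $p^{\lfloor k/2\rfloor-t}$, so $\kappa a_k=1/\epsilon_{t-\lfloor k/2\rfloor}$.
* If $k\ge2t$ and $p$ is ramified, then $\kappa a_k=\frac12$.
* If $k\ge2t$ and $p$ is inert, the values $\kappa a_k$ alternate between $p/(p+1)$ and $1/(p+1)$. Here $l\ge2t$ forces $a^*\in\mathfrak o_t$. So $l=\mathrm{ord}_p\mathrm{Nrd}f_0$ is odd, and the terms occur in pairs with sum $1$.

Summing over $k$ gives $\nu^{\rm an}(f)=S_{t,t}(l+1)$. ∎

The correction cannot always be omitted. Let $p$ be inert, and take
$$R_p=\begin{pmatrix}\mathbb Z_p&p\mathbb Z_p\\p\mathbb Z_p&\mathbb Z_p\end{pmatrix},\qquad\Lambda_p=\mathfrak o_1\oplus z\mathfrak o_1,$$
where $z\in\mathfrak o_0^\times$ and $z/\bar z\notin\mathfrak o_1$. Then $\mathcal L_p=p\mathfrak o_0\sigma$, so $p^2\mid N$. For $\mu=0$ and $\mathrm{ord}_pm=1$ we get $\nu^{\rm an}=0$, whereas $\nu_p(m,0)=2/(p+1)$.

### 5.2 Definition and nonconstant terms

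We recall standard facts from [Ku], [KRY1, §2] and [KY2]. Let $I(s,\chi)$ be the principal series of $\mathrm{SL}_2(\mathbb A)$, normalized so that $\mathrm{Re}\,s=0$ is the unitary axis. Let $\psi$ be the standard additive character.

A Schwartz function $\varphi$ on a local space $(U,Q_1)$ as in §4 defines, through the Weil representation, a standard section $\Phi(s,\varphi)\in I_\ell(s,\chi)$. Its value at $1$ is $\varphi(0)$. Its value at $\left(\begin{smallmatrix}0&-1\\1&b\end{smallmatrix}\right)$ is
$$\gamma(U)\,|d|_\ell^{1/2}\max(1,|b|_\ell)^{-s}\int_U\varphi(x)\psi(bQ_1(x))\,dx .$$
The Weil indices satisfy $\gamma(V')=-\gamma(V_p)$. Since $V$ is negative definite, $\prod_{\ell<\infty}\gamma(V_\ell)=-i$.

Put $\phi'_\ell=0$ for split $\ell$, and define
$$\Phi_\ell(s)=\Phi(s,\phi_{\mu,\ell})+s\log\ell\cdot\Phi(s,\phi'_\ell).$$
Let $\Phi_\infty$ be the normalized weight one section, and let $\mathcal E(\tau,s)$ be the classical weight one Eisenstein series attached to $\Phi_\infty\otimes\bigotimes_\ell\Phi_\ell$. It is holomorphic at $s=0$. It vanishes there, because the section at $s=0$ is incoherent. Lemma 5.2 proves the last assertion of Theorem B.

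Put $X=\ell^{-s}$. Then $\max(1,|b|_\ell)^{-s}=(1-X)\sum_{k\ge0}X^k1_{\ell^{-k}\mathbb Z_\ell}(b)$. So the $m_1$-th Whittaker integral of $\Phi(s,\varphi)$ is $\gamma(U)|d|_\ell^{1/2}L_\ell(s+1,\chi)^{-1}$ times
$$P_\ell(m_1,s,\varphi)=L_\ell(s+1,\chi)\,(1-X)\sum_{k\ge0}a_k(m_1,\varphi)X^k .$$
Set $\mathcal W_\ell(m_1,s)=P_\ell(m_1,s,\phi_{\mu,\ell})-s\log\ell\cdot P_\ell(m_1,s,\phi'_\ell)$. The $m_1$-th Fourier term of $\mathcal E$ is
$$\mathcal E_{m_1}(\tau,s)=\delta_{m_1,0}\,v^{s/2}\prod_\ell\Phi_\ell(s)(1)-\frac{i\,\mathcal W_\infty(m_1,\tau,s)}{\sqrt{|d|}\,L(s+1,\chi)}\prod_\ell\mathcal W_\ell(m_1,s),\tag{11}$$
where
$$\mathcal W_\infty(m_1,\tau,s)=v^{s/2}\int_{\mathbb R}\frac{e^{-2\pi im_1b}\,db}{(\tau+b)|\tau+b|^s}.$$
For $m_1\ne0$, almost all $\mathcal W_\ell$ equal $1$. The archimedean factor has these properties:

* For $m_1>0$ its value at $s=0$ is $-2\pi i\,q^{m_1}$.
* For $m_1<0$ it vanishes at $s=0$, with derivative $-\pi i\,\beta_1(4\pi|m_1|v)\,q^{m_1}$.
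* For $m_1=0$ it equals $-i\sqrt\pi\,v^{-s/2}\,\Gamma(\frac{s+1}2)/\Gamma(\frac s2+1)$.

Now let $m\ne0$ and $m_1=m/N$. By Lemma 4.1, $\mathcal W_\ell(m_1,0)=O_\ell(m,\phi_{\mu,\ell})$. This vanishes at each $p\in\mathrm{Diff}(m)$. At such a prime choose $f\in V'$ with $Q(f)=m$. Lemma 4.1 gives $P_p(m_1,0,\phi_p')=e_p\phi'_p(f)$, so
$$\mathcal W_p'(m_1,0)=e_p\big(\nu^{\rm an}(f)-\phi_p'(f)\big)\log p=e_p\,\nu_p(m,\mu)\log p .$$

If $m>0$ and $\mathrm{Diff}(m)=\{p\}$, the class number formula $\sqrt{|d|}\,L(1,\chi)=2\pi h_1/w_1$ gives
$$\mathcal E'_{m_1}(N\tau,0)=-\frac{w_1}{h_1}\,e_p\,\nu_p(m,\mu)\log p\prod_{\ell\ne p}O_\ell(m,\phi_{\mu,\ell})\,q^m .$$
Multiplying by $-2h_c/w_c$ gives the degree in Theorem A.

If $m<0$ and $\mathrm{Diff}(m)=\varnothing$, we obtain in the same way
$$-\frac{2h_c}{w_c}\mathcal E'_{m_1}(N\tau,0)=u(c)\prod_\ell O_\ell(m,\phi_{\mu,\ell})\,\beta_1(4\pi|m|v)\,q^m .$$
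This equals $\deg\mathscr Y_\Lambda(m,\mu)\,q^m$, by (6) with $V$ in place of $V^{(p)}$.

The set $\mathrm{Diff}(m)$ has odd size for $m>0$ and even size for $m<0$. So in all remaining cases at least two factors of (11) vanish at $s=0$, and the degree is also zero. This proves Theorem B for $m\neq0$.

### 5.3 The constant term

Let $\mu=0$. Put $L^*(s)=|d|^{s/2}\pi^{-(s+1)/2}\Gamma(\frac{s+1}2)L(s,\chi)$, so that $L^*(s+1)=L^*(-s)$. Let $P_p^\circ$ and $\mathcal W_p^\circ$ denote $P_p$ and $\mathcal W_p$ at $m_1=0$, divided by $L_p(s,\chi)$. Then (11) reads
$$\mathcal E_0(\tau,s)=v^{s/2}\prod_p\big(1+s\,\phi'_p(0)\log p\big)-v^{-s/2}\frac{L^*(s)}{L^*(-s)}\prod_p\mathcal W_p^\circ(s).\tag{12}$$
Almost all factors in both products are $1$.

For split $p=\mathfrak p\bar{\mathfrak p}$ we show below that $\lambda_{\mathfrak P}$ depends only on $\mathfrak P\cap K$. We then put $\theta_p=\mathrm{ord}_p(\beta/N)+\lambda_{\mathfrak p}+\lambda_{\bar{\mathfrak p}}$. We claim that for every $p$,
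$$\mathcal W_p^\circ(0)=1,\qquad\phi_p'(0)\log p-(\mathcal W_p^\circ)'(0)=\theta_p\log p.\tag{13}$$

*Nonsplit $p$.* Let $l$ be large with $l+1\in\mathrm{ord}_pQ_1(U)$. Summing the tail of the series by (9) gives
$$P_p^\circ(s,\varphi)=\varphi(0)X^{l+1}+\frac{L_p(s+1,\chi)}{L_p(s,\chi)}(1-X)\sum_{k=0}^la_k(0,\varphi)X^k .$$
Thus $P_p^\circ(0,\varphi)=\varphi(0)$ on both $V_p$ and $V'$.

Now take $\varphi=\phi_{0,p}$ and $l=l(f)$ with $f$ small. Since $L_p(0,\chi)=e_p/2$, Lemma 5.1 shows that the derivative at $0$ is $(2\nu^{\rm an}(f)-l-1)\log p$. So the left side of the second equation in (13), divided by $\log p$, is
$$2\phi'_p(0)-2\nu^{\rm an}(f)+l+1=l+1-2\nu(f)=\theta_p .$$

*Split $p$.* Let $\mathfrak P\mid\mathfrak p$. The connected part of $A[p^\infty]$ has Tate module $\Lambda^0=\Lambda_p\cap K_{\mathfrak p}^n$. The étale quotient has Tate module $\Lambda^{\rm et}=\Lambda_p/\Lambda^0$. So over $W_{\mathfrak P}$ we have $\mathrm{Lie}\,A=\Lambda^0\otimes\mathrm{Lie}\,E$ and $\mathrm{Fil}\,A=\Lambda^{\rm et}\otimes\mathrm{Fil}\,E$.

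An element of $K_{\mathfrak p}J$ preserves $\Lambda_p$ exactly when it maps $\Lambda^{\rm et}$ into $\Lambda^0$. Comparing with (7) gives
$$\mathcal L_p\cap K_{\mathfrak p}J=p^{\lambda_{\mathfrak P}}\mathcal O_{K,\mathfrak p}J .$$
Thus $\lambda_{\mathfrak P}$ depends only on $\mathfrak p$. Moreover the isotropic vectors of $\mathcal L_p$ span a sublattice $\mathcal L'$ on which $Q_1$ is equivalent to $p^{\theta_p}xy$.

The other cosets of $\mathcal L'$ in $\mathcal L_p$ are compact and contain no zero of $Q_1$. So for large $k$ they do not contribute to $a_k(0,\phi_{0,p})$, and
$$a_k(0,\phi_{0,p})=1+(k-\theta_p)(1-1/p).$$
Hence $\sum a_kX^k$ is $X^{\theta_p}(1-X/p)/(1-X)^2$ plus a polynomial. Therefore $\mathcal W_p^\circ(s)=X^{\theta_p}+O(s^2)$. This completes the proof of (13).

Differentiating (12) now gives
$$\mathcal E_0'(N\tau,0)=\log(Nv)-2\frac{(L^*)'(0)}{L^*(0)}+\sum_p\theta_p\log p .$$
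At every complex place $\|M\otimes\xi\|^2=\beta\|\xi\|^2$. So (7) gives
$$2h(\mathcal T_A)=2h(\mathcal T_E)-\log N-\sum_p\theta_p\log p .$$
Serre duality identifies $\mathcal T_E$ isometrically with the inverse square of the Hodge bundle of $E$, metrized by $\|\eta\|^2=\frac1{2\pi}|\int\eta\wedge\bar\eta|$. In this normalization the Chowla–Selberg formula (see [C]) says
$$h(\mathcal T_E)=\tfrac12\log|d|+\frac{L'(0,\chi)}{L(0,\chi)}=\frac{(L^*)'(0)}{L^*(0)}+\tfrac12\log(4\pi e^\gamma).$$
Combining the last three displays,
$$\mathcal E'_0(N\tau,0)=\log(4\pi e^\gamma v)-2h(\mathcal T_A).$$

Replacing $\Lambda$ by $z\Lambda$ changes $\phi_{0,\ell}$ by an isometry and leaves $\phi_\ell'$ unchanged. It therefore does not change $\mathcal E$, and the identity holds for every $A$ in the genus. Summing over the genus with weight $-2/w_c$ completes the proof of Theorem B. ∎
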